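\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\sZ}{\mathscr Z}

\title{Large-Level Limit of Doubled Chern--Simons Theory:\\
Singular Sectors, Marked Surfaces and Growing Modular Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be compact, simple and simply connected. Guan, Jia, Tian and Wang proved that each fixed modular transformation of the doubled Chern--Simons theory $G_k\times G_{-k}$ on the torus converges to that of $BF$ theory on states of regular flux. We extend this limit in three directions. We first determine the limit points of all sequences of simple lines of bounded charge, including those that approach a wall of the Weyl alcove. They are explicit modules of the quantum double $D(G)$, and every simple module occurs. We then prove strong-$*$ convergence of the mapping class group action and of Wilson loops on every surface of genus at least two, with arbitrary regular or singular charged lines inserted. The same holds in genus one with at least two regular lines and in genus zero with at least four. Finally, on the empty torus, convergence holds for level-dependent modular transformations exactly when their entries are $o(k)$, and singular states converge as distributions to characters of $D(G)$.
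\end{abstract}

\section{Introduction}

Three-dimensional $BF$ theory is a contraction of two Chern--Simons theories at opposite levels. With $A_\pm=A\pm B/2k$, the doubled action tends to $-\frac1{2\pi}\int\tr(B\wedge F_A)$ as $k\to\infty$. Guan, Jia, Tian and Wang~\cite{GJTW} recently established a quantum version of this statement on the torus. To a pair of level-$k$ weights they assign the flux and charge
\begin{equation}\label{eq:fluxcharge}
 x_{a,b}=\frac{a+b+2\rho}{2(k+h^\vee)}\in Y,\qquad \eta_{a,b}=a-b\in P,
\end{equation}
where $Y$ is the open Weyl alcove and $P$ the weight lattice. This embeds the torus Hilbert space in $L^2(Y\times P)$. Their main theorem \cite[Theorem~3.2]{GJTW} says that each fixed element of $SL(2,\mathbb Z)$ then converges in the strong-$*$ topology to its $BF$ counterpart.

They leave open three questions that we take up here. The first concerns lines near the walls of the alcove, among them the vacuum. The second concerns surfaces other than the empty torus. The third concerns modular transformations that grow with the level.

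There are precedents in the study of quantum representations. March\'e and Narimannejad~\cite{MN} compared the doubled $SU(2)$ theory on a closed surface with functions on the moduli space of flat connections, by showing that Gram matrices of curve operators converge. We adopt their way of comparing the two theories. Andersen~\cite{And} obtained Hilbert--Schmidt asymptotics for $SU(N)$, allowing a puncture of central holonomy, by Toeplitz methods. In rank one, curve operators with colours growing linearly in the level were studied in~\cite{MP,Det}, and asymptotic faithfulness for such colours in~\cite{DGS}. These results concern operators on a single chiral space, which means $a=b$ in \eqref{eq:fluxcharge}. We know of no earlier limit theorem for surfaces with charged lines, or for the non-abelian charges carried by a general singular flux.

Our first result, Theorem~\ref{thm:lines}, identifies the limit of a line. Suppose that $a-b$ is fixed and that $x_{a,b}$ tends to a point $x$ of the closed alcove. The affine Dynkin labels that stay bounded select a subgroup $K$ of the centralizer of $e^{2\pi ix}$, and define irreducible projective representations $U_a$ and $U_b$ of $K$. The line converges, with its half-braiding, to
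\[
 \Ind_K^G\,(U_a\otimes U_b^*)\quad\text{with flux in the class of }e^{2\pi ix}.
\]

Our main result, Theorem~\ref{thm:main}, places $n$ such lines on a surface of genus $g$. Let $n_{\rm reg}$ of them have regular limiting flux, and assume that
\begin{equation}\label{eq:hyp}
 \sigma:=2g-2+n_{\rm reg}\ge2,\qquad\text{or}\qquad \sigma=1\ \text{ and }\ G\ne SU(2).
\end{equation}
Then the doubled state space converges to the $BF$ space of $L^2$ sections of the charge bundle over the moduli space of flat connections. Every mapping class and every simple Wilson loop converges in the strong-$*$ topology. For $g\ge2$ condition \eqref{eq:hyp} always holds. The fluxes have sharp values and are not averaged.

Theorem~\ref{thm:torus} returns to the empty torus, with the embedding of~\cite{GJTW}. It bounds the error on smooth states by $O\bigl((\|\gamma\|/k)^{1/2}\bigr)$, and shows that convergence along a sequence $\gamma_k$ holds if and only if $\|\gamma_k\|=o(k)$. It also finds the limits of the singular states.

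The proof of the main theorem writes an inner product as a sum over the colour $\mu$ of one auxiliary loop. This device is used for the Yang--Mills measure in~\cite{BFK}, and for the empty network it gives Witten's passage from the Verlinde formula to symplectic volumes~\cite{Wit}. Each term converges by Theorem~\ref{thm:lines}. The remaining work is a bound that is uniform in $k$ and $\mu$. We show that each handle suppresses a term by $d_\mu^{-2}$ and each regular line by $d_\mu^{-1}$, where $d_\mu$ is the quantum dimension.

Section~\ref{sec:lines} treats single lines, section~\ref{sec:surfaces} marked surfaces, and section~\ref{sec:torus} the torus. Section~\ref{sec:discussion} describes what remains open. Appendix~\ref{app} proves the form of the classical limit of the chiral category that we need.

\section{Flux--charge scaling for regular and singular lines}\label{sec:lines}

\subsection{Root data and the level-$k$ category}

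Throughout, $G$ is compact, connected, simple and simply connected, of rank $\ell$, with maximal torus $T$ and Weyl group $W$. The weight, root and coroot lattices are $P\supset Q\supset Q^\vee$, and long roots have squared length two. We write $\theta$ for the highest root, $V_\lambda$ and $\chi_\lambda$ for the irreducible representations and their characters, and
\[
 r=k+h^\vee,\qquad t_x=e^{2\pi ix},\qquad z_a=(a+\rho)/r .
\]
The map $a\mapsto z_a$ identifies the set $P_k^+$ of integrable weights with $Y\cap r^{-1}P$. Put $\alpha_0=-\theta$. The affine Dynkin labels of $a$ are $a^i=\langle a,\alpha_i^\vee\rangle$ for $1\le i\le\ell$, and $a^0=k+\langle a,\alpha_0^\vee\rangle$. Haar measures have mass one. A polynomial on a compact group is a linear combination of matrix coefficients.

Let $\cC_k$ be the unitary modular category with simple objects $P_k^+$~\cite{BK,Wen}. We use four standard facts~\cite{BK,Kac,Wal,Fuc}.
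\begin{itemize}
\item[(F1)] The twists and dimensions are
\[
 \vartheta_a=e^{\pi i(a,a+2\rho)/r},\qquad
 d_a=\prod_{\alpha>0}\frac{\sin\pi(\alpha,z_a)}{\sin\pi(\alpha,z_0)}\le\dim V_a .
\]
We put $\mathcal D_k^2=\sum_ad_a^2$.
\item[(F2)] The partial trace over $\mu$ of the double braiding of $\mu$ with $a$ is the scalar $\chi_\mu(t_{z_a})$.
\item[(F3)] (Kac--Walton.) To decompose $\lambda\otimes b$, take each weight $\nu$ of $V_\lambda$ with its multiplicity, and move $z_b+\nu/r$ into $\overline Y$ by an element of $W_{\rm aff}=W\ltimes Q^\vee$. Count the result with the sign of that element, and discard it if it lies on a wall.
\item[(F4)] Each $\zeta\in Z(G)$ gives an invertible object $o_\zeta$ of dimension one. Tensoring with $o_\zeta$ acts on the points $z_a$ by the affine symmetry of $\overline Y$ induced by multiplication by $\zeta$. The double braiding of $o_\zeta$ with $a$ is the scalar by which $\zeta$ acts on $V_a$.
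\end{itemize}

A \emph{word} is a finite tensor product of irreducible representations of $G$. For large $k$ it also denotes an object of $\cC_k$. The next lemma expresses the familiar fact that quantum $6j$-symbols with fixed labels tend to classical ones. Its proof is in appendix~\ref{app}.

\begin{lemma}[Lifting of intertwiners]\label{lem:lift}
There are linear bijections $f\mapsto f^{(k)}$ from $\Hom_G(X,X')$ to $\Hom_{\cC_k}(X,X')$, defined for each pair of words at all large $k$, that preserve composition and adjoints and satisfy
\[
 \|f^{(k)}\otimes f'^{(k)}-(f\otimes f')^{(k)}\|\longrightarrow0 .
\]
The braidings and duality morphisms of fixed words differ by $o(1)$ from the lifts of the flips and of the classical duality maps.
\end{lemma}

Thus every fixed ribbon diagram with lifted coupons converges to its value in $\operatorname{Rep}G$.

\subsection{Scaling sequences and compact-double modules}

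The line $a\boxtimes\bar b$ of the doubled theory is the object $Z_{a,b}=a\otimes\bar b$ of $\cC_k$ with the unitary half-braiding $e_U:Z_{a,b}\otimes U\to U\otimes Z_{a,b}$ in which $U$ passes under $a$ and over $\bar b$. Its twist is $\vartheta_a/\vartheta_b$. For $\varphi:X\to Z_{a,b}$ and $\psi:X'\to Z_{a,b}$ we call
\[
 e_U(\psi,\varphi)=(1_U\otimes\psi^*)\,e_U\,(\varphi\otimes1_U)\in\Hom(X\otimes U,U\otimes X')
\]
a \emph{block} of the half-braiding. Its norm is at most $\|\psi\|\,\|\varphi\|$.

A line of $BF$ theory is a module over $D(G)=C(G)\rtimes_{\rm Ad}G$. This is a unitary representation of $G$ with a covariant $G$-valued observable, the flux. Its half-braiding sends $\xi\otimes w$ to $hw\otimes\xi$ when $\xi$ has flux $h$, and blocks are defined as above. By Mackey's imprimitivity theorem, the modules with flux in the class of $t$ are those induced from unitary representations of the centralizer of $t$~\cite{KM}.

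\begin{definition}
A \emph{scaling sequence} is a sequence $(a_k,b_k)\in(P_k^+)^2$, along an infinite set of levels, with the following properties. The difference $\eta=a_k-b_k$ is constant. The points $z_{b_k}$ converge to some $x\in\overline Y$. Each label $b_k^i$ is either constant or tends to infinity. The sequence is \emph{regular} if $x\in Y$.
\end{definition}

Every sequence with $a_k-b_k$ bounded has a scaling subsequence. Let $\Pi\subsetneq\{0,\dots,\ell\}$ be the set of constant labels. Let $K$ be the connected subgroup of $G$ with maximal torus $T$ and simple roots $\alpha_i$, $i\in\Pi$. Since $(\alpha_i,x)\in\mathbb Z$ for $i\in\Pi$, the element $t_x$ is central in $K$.

Choose a real weight $\beta$ with $\langle\beta,\alpha_i^\vee\rangle=b_k^i$ for $i\in\Pi$. Write $U_\beta$ for the irreducible representation of the Lie algebra of $K$ with highest weight $\beta$. Then
\begin{equation}
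 R=U_{\beta+\eta}\otimes U_\beta^*
\end{equation}
has weights in $P$. It is therefore a representation of $K$, and it does not depend on the choice of $\beta$. The proposed limit is
\begin{equation}\label{eq:Z}
 \sZ=\{\xi\in L^2(G,R):\xi(uh)=h^{-1}\xi(u)\text{ for }h\in K\},
\end{equation}
with $G$ acting by left translation and with flux $ut_xu^{-1}$ at the point $u$. For $\varphi\in\Hom_G(X,\sZ)$ put $\varphi_uv=\varphi(v)(u)$. The blocks of $\sZ$ are
\begin{equation}\label{eq:classblock}
 e_U(\psi,\varphi)(v\otimes w)=\int_G(ut_xu^{-1})w\otimes\psi_u^*\varphi_uv\,du .
\end{equation}

For a regular sequence $K=T$, and $\sZ$ is the line $(x,\eta)$ of~\cite{GJTW}. For $G=SU(2)$ there are three further cases. If $b$ is constant, we get the electric line $V_a\otimes V_b$. If $k-b$ is constant, we get flux $-1$ and charge $V_{k-a}\otimes V_{k-b}$. If $x$ is an endpoint of the alcove but both labels diverge, we get central flux and the infinite-dimensional charge $\Ind_T^G\eta$.

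\begin{theorem}[Limit of a line]\label{thm:lines}
Let $(a_k,b_k)$ be a scaling sequence. For each $\lambda$ and all large $k$ there is a unitary $\Hom_G(V_\lambda,\sZ)\to\Hom(\lambda,Z_{a_k,b_k})$ with the following property. Extend these maps to words by Lemma~\ref{lem:lift}, and denote them by $\varphi\mapsto\varphi^{(k)}$. Then for fixed $U$, $\psi$ and $\varphi$,
\begin{equation}
 \|e_U(\psi^{(k)},\varphi^{(k)})-e_U(\psi,\varphi)^{(k)}\|\longrightarrow0 .
\end{equation}
Every simple $D(G)$-module is the limit of a scaling sequence. If instead $|a_k-b_k|\to\infty$, then $\Hom(\lambda,Z_{a_k,b_k})=0$ for each fixed $\lambda$ and all large $k$.
\end{theorem}

\subsection{Identification of the limiting line}

Compactness produces limit points, and the $S$-matrix fixes their flux. The charge is harder to find, because a representation of the centralizer is not determined by the representation of $G$ that it induces. We recover it by using fusion and twists together.

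\begin{proof}[Proof of Theorem~\ref{thm:lines}]
\emph{Step 1: fusion near a face.}
Let $\Lambda$ be the set of $\nu\in P$ for which $\beta+\nu$ is dominant for $K$, and let $u_\nu$ be the character of $U_{\beta+\nu}$. For $\nu\in\Lambda$, the weight $b_k+\nu$ is integrable at large $k$. For fixed $\lambda$ and $\nu$ and large $k$, we claim that
\begin{equation}\label{eq:fusion}
 \lambda\otimes(b_k+\nu)=\bigoplus_{\nu'}n_{\lambda\nu}^{\nu'}\,(b_k+\nu'),
 \qquad\text{where}\qquad \chi_\lambda u_\nu=\sum_{\nu'}n_{\lambda\nu}^{\nu'}u_{\nu'} .
\end{equation}
Let $\rho_K$ be the Weyl vector of $K$. The translation taking $b_k+\rho$ to $\beta+\rho_K$ turns the reflections in the walls $i\in\Pi$ of $rY$ into the simple reflections of $W_K$. These reflections move any point at bounded distance from $b_k+\rho$ to the inner side of those walls, and keep it at bounded distance. The other walls recede to infinity, so the resulting point lies in $r\overline Y$. Hence (F3) reduces to the Brauer--Klimyk rule for $K$, which is \eqref{eq:fusion}.

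In particular, $\dim\Hom(\lambda,Z_{b_k+\nu,b_k})=n_{\lambda0}^\nu$ for large $k$. For $\nu=\eta$ this equals $\dim\Hom_G(V_\lambda,\sZ)$, by Frobenius reciprocity.

\emph{Step 2: limit points.}
Choose orthonormal bases of these multiplicity spaces. The blocks have norm at most one. By a diagonal argument, any subsequence has a further subsequence along which all blocks converge, for all $\nu\in\Lambda$ at once.

Unitarity, naturality and the relation $e_{U\otimes U'}=(1\otimes e_{U'})(e_U\otimes1)$ each involve, block by block, a fixed finite number of terms. They therefore pass to the limit. We obtain a unitary representation $\sZ'_\nu$ of $G$, with multiplicities $n_{\lambda0}^\nu$, and a unitary equivariant half-braiding on it. The coefficients of $e_U$ in the factor $U$ define a covariant $*$-representation of the polynomials on $G$. This extends to $C(G)$, so $\sZ'_\nu$ is a $D(G)$-module.

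Compose $e_\mu$ with the braiding that takes $\mu$ back across $Z_{a,b}$, and trace over $\mu$. By (F2) the result is $\chi_\mu(t_{z_a})$. In the limit, the class function $\chi_\mu$ of the flux therefore acts as the scalar $\chi_\mu(t_x)$. Hence
\[
 \sZ'_\nu=\Ind_L^GR'_\nu
\]
for a unitary representation $R'_\nu$ of $L=C_G(t_x)$. The group $L$ is connected because $G$ is simply connected, and its Weyl group $W_L$ is the stabilizer of $t_x$ in $W$.

After passing to another subsequence, these representations satisfy:
\begin{itemize}
\item[(a)] $V_\lambda\otimes R'_\nu\simeq\bigoplus_{\nu'}n_{\lambda\nu}^{\nu'}R'_{\nu'}$ as representations of $L$;
\item[(b)] $t_x$ acts on $R'_\nu$ as $e^{2\pi i(\nu,x)}$;
\item[(c)] $\dim(R'_\nu)^L=\delta_{\nu0}$.
\end{itemize}
For (a), tensor $Z_{b_k+\nu,b_k}$ with the line $\lambda\boxtimes1$ and decompose by \eqref{eq:fusion}. The decomposition is given by unitary matrices on multiplicity spaces of fixed dimension, and we may assume that they converge. The half-braiding of $\lambda\boxtimes1$ is the braiding, which tends to the flip. So the limit of $\lambda\boxtimes1$ is $V_\lambda$ with trivial flux, and (a) follows.

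For (b), the matrix element of the twist between $\varphi,\psi:\lambda\to Z_{a,b}$ is the right partial trace of $e_\lambda(\psi,\varphi)$, so it passes to the limit. The twist of a $D(G)$-module acts by $h$ on vectors of flux $h$, and $\vartheta_{b_k+\nu}/\vartheta_{b_k}\to e^{2\pi i(\nu,x)}$. Finally, (c) is the equality $n_{00}^\nu=\delta_{\nu0}$.

\emph{Step 3: the charge.}
Let $\mathcal V$ be the span of the $u_\nu$, with the inner product that makes them orthonormal. It is a torsion-free module over $\mathcal R=\mathbb C[T]^{W_L}$. By Weyl's integration formula for $K$, the adjoint of multiplication by $F$ is multiplication by $\overline F$. Define bilinear forms on $\mathcal V\times\mathcal R$ by
\[
 B(u_\nu,\chi_E)=\dim(R'_\nu\otimes E)^L,\qquad
 B_0(u_\nu,\chi_E)=\dim(U_{\beta+\nu}\otimes U_\beta^*\otimes E)^K,
\]
where $E$ is an irreducible representation of $L$. We show that $B=B_0$.

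Every $E$ occurs in some $V_\lambda$, and then $B(u_\nu,\chi_E)\le\dim(V_\lambda\otimes R'_\nu)^L=n_{\lambda\nu}^0$ by (a) and (c). So $B(\cdot,F)$ is finite, and vanishes on all but finitely many $u_\nu$. The same holds for $B_0(u,F)$, which is the coefficient of $u_0$ in $Fu$.

Put $(\tau F)(h)=F(t_xh)$ and $\tau u_\nu=e^{2\pi i(\nu,x)}u_\nu$, so that $\tau(Fu)=\tau F\cdot\tau u$. Property (a) gives $B(\chi_\lambda u,F)=B(u,\chi_\lambda F)$, and (b) gives $B(\tau u,\tau F)=B(u,F)$. Together they imply
\begin{equation}\label{eq:balanced}
 B(F'u,F)=B(u,F'F)\qquad(F'\in\mathcal R_0),
\end{equation}
where $\mathcal R_0\subset\mathcal R$ is the algebra generated by all $\chi_\lambda$ and $\tau\chi_\lambda$. The form $B_0$ also satisfies \eqref{eq:balanced}, and $B(\cdot,1)=B_0(\cdot,1)$ by (c).

The algebras $\mathcal R_0$ and $\mathcal R$ have the same field of fractions. Indeed, the fraction field of $\mathcal R_0$ lies between $\mathbb C(T)^W$ and $\mathbb C(T)$. By Galois theory it is the fixed field of the group of $w\in W$ that fix every $\tau\chi_\lambda$. For such a $w$ and each $h\in T$, there is $w'\in W$ with $t_x\cdot wh=w'(t_xh)$. A torus is not a finite union of proper closed cosets, so one $w'$ serves for all $h$. This forces $w't_x=t_x$ and $w'=w$, that is, $w\in W_L$.

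Given $F\in\mathcal R$, we can thus choose $0\ne\delta\in\mathcal R_0$ with $\delta F\in\mathcal R_0$. The difference $B'=B-B_0$ satisfies
\[
 B'(\delta u,F)=B'(u,\delta F)=B'(\delta Fu,1)=0\qquad(u\in\mathcal V).
\]
By finiteness of the support, $B'(\cdot,F)=\langle v,\cdot\rangle$ for some $v\in\mathcal V$. Then $\bar\delta v=0$, so $v=0$. Hence $B=B_0$. Frobenius reciprocity gives $R'_\eta\simeq\Ind_K^LR$, and so $\sZ'_\eta\simeq\sZ$.

\emph{Step 4: the full sequence.}
The collections of blocks lie in a compact metrizable space. The compact group of changes of bases acts continuously on it. We have shown that every limit point lies in the orbit of the blocks of $\sZ$. The minimum, over changes of bases, of the distance to those blocks is a continuous function vanishing on that orbit. It therefore tends to zero along the sequence, and minimizing bases give the required unitaries.

A simple $D(G)$-module is given by $x\in\overline Y$ and a highest weight $\eta$ of $L$. To obtain it, set $b^i_k=0$ on the walls through $x$, and let the other labels diverge in the proportions fixed by $x$. These labels determine the level. With $a_k=b_k+\eta$ we get $K=L$ and $R=U_\eta$.

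Finally, folding a point into $\overline Y$ does not increase its distance from $z_b$. So by (F3), $a\subset\lambda\otimes b$ implies $|a-b|\le|\lambda|$.
\end{proof}

\section{Strong convergence on marked surfaces}\label{sec:surfaces}

Let $\Sigma$ be a closed, connected, oriented surface of genus $g$, with $n\ge0$ marked points $p_i$, each carrying a tangent vector. Let $\Mod(\Sigma)$ be the mapping class group preserving these data. To each $p_i$ assign a scaling sequence $(a_i,b_i)$, all along the same levels, with limiting data $x_i,K_i,R_i,\sZ_i$. We suppress $k$ from the labels.

Let $V_k(\Sigma;a)$ be the Reshetikhin--Turaev space with colours $a_i$~\cite{Tur}. The doubled state space is
\begin{equation}
 \cH_k=V_k(\Sigma;a)\otimes\overline{V_k(\Sigma;b)}=\Hom\bigl(V_k(\Sigma;b),V_k(\Sigma;a)\bigr),
\end{equation}
with the Hilbert--Schmidt inner product. The two framing anomalies cancel, so conjugation defines a unitary representation $\rho_k$ of $\Mod(\Sigma)$. We assume that $\sum_ib_i\in Q$, since otherwise $\cH_k=0$.

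To describe the $BF$ space, remove a small open disc from $\Sigma$. Present the rest, $\Sigma^\circ$, as a disc containing the marked points, with $2g$ bands attached. Join the $p_i$ to $\Gamma=\partial\Sigma^\circ$ by disjoint cuts, which leave $p_i$ opposite to its tangent vector.

A point $(A_j,B_j,u_i)$ of $\Omega=G^{2g+n}$ defines a flat connection on $\Sigma^\circ\setminus\{p_i\}$. It has holonomies $A_j,B_j$ along the bands, a jump $u_it_{x_i}u_i^{-1}$ across the $i$th cut, and a frame $u_i$ at $p_i$. We orient the jump as in the half-braiding \eqref{eq:classblock}. With the usual ordering of generators, the holonomy along $\Gamma$ is
\[
 \Phi=\prod_{j=1}^g[A_j,B_j]\prod_{i=1}^nu_it_{x_i}u_i^{-1}.
\]
Integrating out the field $B$ of the $BF$ action imposes $\Phi=1$. We accordingly define the $BF$ measure as the weak limit
\begin{equation}\label{eq:m}
 m=\lim_{t\downarrow0}\ \mathsf p_t(\Phi)\,dA\,dB\,du ,
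\end{equation}
where $\mathsf p_t$ is the heat kernel of $G$. Its existence is part of the theorem below.

The space $\cH_0$ consists of the maps $\Psi:\Phi^{-1}(1)\to R_1\otimes\dots\otimes R_n$ that are square integrable for $m$ and satisfy two conditions. They are invariant under $(A,B,u)\mapsto(hAh^{-1},hBh^{-1},hu)$ for $h\in G$. They transform as in \eqref{eq:Z} under $u_i\mapsto u_ih$ for $h\in K_i$. The quotient $\Phi^{-1}(1)/G$ classifies flat connections on $\Sigma\setminus\{p_i\}$ with frames in which the local holonomies equal $t_{x_i}$. Mapping classes act on this quotient, which defines an action $\rho_0$ on continuous $\Psi$.

Near a regular point of $\Phi$, the measure $m$ is the smooth measure $\delta(\Phi)\,dA\,dB\,du$. This is the usual description of the symplectic volume~\cite{Wit,Liu}. For $g\ge2$ such points exist on $\Phi^{-1}(1)$, so $m\neq0$. One takes $A_1,B_1$ with finite common centralizer and solves for $A_2,B_2$, using that every element of $G$ is a commutator.

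We compare the two spaces through states that exist in both. A \emph{network} $N$ is a graph in $\Sigma$ whose oriented edges carry irreducible representations of $G$ and whose coupons carry intertwiners. Edges may end at $p_i$, arriving along the tangent vector. They then form a word $X_i$, and $p_i$ carries an element $\varphi_i\in\Hom_G(X_i,\sZ_i)$.

Draw $N$ in $\Sigma^\circ$. Parallel transport and contraction give a vector in $X_1\otimes\dots\otimes X_n$. Applying $\bigotimes_i(\varphi_i)_{u_i}$ to it gives a polynomial map $\Psi_N$ on $\Omega$. Its restriction to $\Phi^{-1}(1)$ depends only on the isotopy class of $N$ in $\Sigma$.

At level $k$, place $N$ with lifted coupons in $\Sigma\times\{\frac12\}\subset\Sigma\times[0,1]$. Lead the two outputs $a_i$ and $\bar b_i$ of $\varphi_i^{(k)}$ to the top and the bottom of the cylinder. The resulting ribbon graph defines $O_k(N)\in\cH_k$ for all large $k$. Put
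\begin{equation}
 J_kN=\bigl(|Z(G)|\,\mathcal D_k^{2g-2}\bigr)^{-1/2}O_k(N),
\end{equation}
and extend $J_k$ and $\Psi$ linearly. Both constructions are natural:
\begin{equation}\label{eq:equiv}
 \rho_k(\gamma)J_kN=J_k(\gamma N),\qquad \rho_0(\gamma)\Psi_N=\Psi_{\gamma N}.
\end{equation}
In analogy with \cite{GJTW}, we call partial isometries $I_k:\cH_k\to\cH_0$ \emph{admissible} if $I_kJ_kN\to\Psi_N$ for every network $N$.

\begin{theorem}[Convergence on marked surfaces]\label{thm:main}
Assume \eqref{eq:hyp}.
\begin{itemize}
\item[(i)] The limit \eqref{eq:m} exists and is a finite measure on $\Phi^{-1}(1)$. The states $\Psi_N$ span a dense subspace of $\cH_0$, the action $\rho_0$ extends to a unitary representation, and
\begin{equation}\label{eq:gram}
 \langle J_kN',J_kN\rangle\longrightarrow\langle\Psi_{N'},\Psi_N\rangle_{\cH_0}.
\end{equation}
\item[(ii)] Admissible families exist. They can be taken to be isometries if $\dim\cH_0=\infty$. For every admissible family and every $\gamma\in\Mod(\Sigma)$,
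\[
 \rho_k^\#(\gamma):=I_k\rho_k(\gamma)I_k^*+(1-I_kI_k^*)\longrightarrow\rho_0(\gamma)
\]
in the strong-$*$ topology.
\item[(iii)] Let $\mathsf W_k$ be the Wilson loop of colour $\lambda$ along a simple closed curve in $\Sigma\setminus\{p_i\}$, acting on the factor $V_k(\Sigma;a)$. Then $I_k\mathsf W_kI_k^*$ converges strongly-$*$ to multiplication by $\chi_\lambda$ of the holonomy along the curve.
\end{itemize}
\end{theorem}

Subsection~\ref{sub:surgery} writes the left side of \eqref{eq:gram} as a sum and finds the limit of each term. Subsections~\ref{sub:decay} and~\ref{sub:tail} justify taking the limit inside the sum. Subsection~\ref{sub:proof} completes the proof. The networks $N,N'$ are fixed, and constants may depend on them and on the scaling sequences, but not on $k$ or $\mu$.

\subsection{The surgery kernel}\label{sub:surgery}

Embed $\Sigma^\circ$ in $S^3$ in the standard way, with untwisted bands, so that $\Gamma$ is an unknot. For $\mu\in P_k^+$, let $T_k(\mu)$ be the value of the ribbon diagram made of the following parts.
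\begin{itemize}
\item The network $N$ lies on $\Sigma^\circ$. Just above it lies the mirror image of $N'$, with reversed edges and adjoint coupons.
\item The curve $\Gamma$ is coloured $\mu$ and framed by $\Sigma^\circ$.
\item On each band we insert the orthogonal projection onto the trivial isotypic component. It acts on all strands in the band, including the two $\mu$-strands at its edges.
\item For each $i$, a circle pierces $\Sigma^\circ$ at $p_i$, follows the cut and closes around $\Gamma$. It carries the coupons $\varphi_i^{(k)}$ and $(\varphi_i'^{(k)})^*$. It is coloured $a_i$ between them and $b_i$ elsewhere.
\end{itemize}
The $i$th circle encloses $\mu$ and the word $U_i$ formed by the strands that cross the $i$th cut. Slide its upper coupon over the top of these strands. They then pass under $a_i$ and over $b_i$. The circle becomes the block $e_{U_i\otimes\mu}(\varphi_i'^{(k)},\varphi_i^{(k)})$, followed by a braiding that brings the leg $X_i'$ back across $U_i\otimes\mu$.

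\begin{proposition}\label{prop:surgery}
We have
\begin{equation}\label{eq:sum}
 \langle J_kN',J_kN\rangle=\frac1{|Z(G)|}\sum_{\mu\in P_k^+}d_\mu T_k(\mu),
\end{equation}
and $T_k(o_\zeta\otimes\mu)=T_k(\mu)$ for $\zeta\in Z(G)$. For each fixed $\mu$,
\begin{equation}\label{eq:termwise}
 T_k(\mu)\longrightarrow T(\mu):=\int_\Omega\langle\Psi_{N'},\Psi_N\rangle\,\chi_\mu(\Phi)\,dA\,dB\,du .
\end{equation}
\end{proposition}

\begin{proof}
By unitarity and the trace property of the TQFT~\cite[Chapters~III and~IV]{Tur}, the trace of $O_k(N')^*O_k(N)$ is the invariant of $\Sigma\times S^1$ containing the stacked networks and the circles $\{p_i\}\times S^1$.

The manifold $\Sigma\times S^1=\partial(\Sigma\times D^2)$ is obtained from $S^3$ by $0$-surgery on $\Gamma$ and on a meridian of each band~\cite{GS}. In this presentation $\Sigma^\circ$ is part of a slice, and the circle fibres near its boundary are meridians of $\Gamma$. Pulling the part of $\{p_i\}\times S^1$ outside the networks along the $i$th cut gives the circle described above.

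The surgery link has $2g+1$ components and zero linking matrix. The invariant is therefore $\mathcal D_k^{-2g-2}$ times the sum over its colourings, weighted by quantum dimensions. By modularity, the sum over the colour of a meridian is $\mathcal D_k^2$ times the projection onto the trivial component. This leaves $\mathcal D_k^{2g-2}\sum_\mu d_\mu T_k(\mu)$, which proves \eqref{eq:sum}.

If $\Gamma$ is coloured $o_\zeta\otimes\mu$, split off a parallel copy coloured $o_\zeta$. It bounds a copy of $\Sigma^\circ$ lying above both networks. That surface is disjoint from the meridians, and meets the rest of the graph in $n$ points coloured $b_i$.

By (F4), a crossing change involving $o_\zeta$ multiplies the diagram by a central character, and coupons conserve central characters. The total factor gained in unlinking $o_\zeta$ is thus computed from these $n$ intersections. It is the value of $\zeta^{\pm1}$ on $\sum_ib_i\in Q$, which is one. The remaining $0$-framed unknot has value one. This proves the invariance.

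For fixed $\mu$, the diagram consists of finitely many fixed coupons, crossings and blocks. By Lemma~\ref{lem:lift} and Theorem~\ref{thm:lines}, it converges to the same diagram in $\operatorname{Rep}G$. There the projection on a band is the Haar integral over its holonomy. By \eqref{eq:classblock}, the $i$th block integrates over $u_i$, inserts the jump across the cut, and pairs the two vectors in $R_i$. The $\mu$-loop gives $\chi_\mu(\Phi)$. This is \eqref{eq:termwise}.
\end{proof}

\subsection{Decay in the boundary colour}\label{sub:decay}

The average of a large representation over a regular conjugacy class is small, because characters are bounded on that class. We need this at finite level, and for all blocks. The proof generates every vector of the neutral line from its invariant vector.

\begin{lemma}\label{lem:regular}
For a regular scaling sequence and fixed $U,\psi,\varphi$, we have
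\[
 \|e_{U\otimes\mu}(\psi^{(k)},\varphi^{(k)})\|\le C/d_\mu
\]
for all large $k$ and all $\mu\in P_k^+$.
\end{lemma}

\begin{proof}
Write $e^\circ$ for the half-braiding of the neutral line $Z_{b,b}$, and let $\omega:1\to b\otimes\bar b$ be the coevaluation divided by $\sqrt{d_b}$. For simple $\mu'$, (F2) gives
\[
 e^\circ_{\mu'}(\omega,\omega)=\chi_{\mu'}(t_{z_b})/d_{\mu'} .
\]
Since $z_b\to x\in Y$, Weyl's character formula bounds the numerator uniformly in $\mu'$ and $k$. A simple summand $\mu'$ of $U'\otimes\mu$ has $d_{\mu'}\ge d_\mu/d_{U'}$. By naturality, for every fixed word $U'$,
\begin{equation}\label{eq:omega}
 \|e^\circ_{U'\otimes\mu}(\omega,\omega)\|\le C/d_\mu .
\end{equation}

Fix a word $X''$. For $f\in\Hom_G(X'',U'^*\otimes U')$ put
\[
 \omega_f=(\mathrm{ev}\otimes1)(1\otimes e^\circ_{U'})(1\otimes\omega\otimes1)f^{(k)}\in\Hom(X'',Z_{b,b}).
\]
Multiplicativity of the half-braiding gives
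\[
 e^\circ_{U\otimes\mu}(\omega,\omega_f)=(\mathrm{ev}\otimes1)\bigl(1\otimes e^\circ_{U'\otimes U\otimes\mu}(\omega,\omega)\bigr)(f^{(k)}\otimes1),
\]
whose norm is $O(1/d_\mu)$ by \eqref{eq:omega}.

By Theorem~\ref{thm:lines}, $\omega_f$ converges, up to a phase, to a map $X''\to L^2(G/T)$. Its values are matrix coefficients of $U'$ evaluated at $ut_xu^{-1}$. The map $uT\mapsto ut_xu^{-1}$ is injective, so such functions span a dense invariant subspace of $L^2(G/T)$. That subspace contains every isotypic component, since these are finite dimensional. Finitely many of the limiting maps therefore form a basis of $\Hom_G(X'',L^2(G/T))$.

For large $k$, the corresponding $\omega_f$ form a basis with uniformly bounded coordinate functionals. Hence
\begin{equation}\label{eq:neutral}
 \|e^\circ_{U\otimes\mu}(\omega,\varphi'')\|\le C\|\varphi''\|/d_\mu\qquad\text{for all }\varphi''\in\Hom(X'',Z_{b,b}).
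\end{equation}

Now consider a nonzero block of $Z_{a,b}$. Regard its coupons as maps $\tilde\varphi:X\otimes b\to a$ and $\tilde\psi:X'\otimes b\to a$. Shrink the $a$-arc between them, at the cost of braiding $X'$ across $U\otimes\mu$. What remains is a $b$-circle with the single coupon $E=\tilde\psi^*\tilde\varphi$. After bending the fixed leg $X'$, this is $e^\circ_{U\otimes\mu}(\omega,\varphi'')$, where $\varphi''$ is $\sqrt{d_b}\,E$ regarded as a map $X'^*\otimes X\to b\otimes\bar b$.

Since $a$ is simple, $\|\tilde\psi\|^2=\tr(\tilde\psi^*\tilde\psi)/d_a$. Thus
\[
 \|\varphi''\|^2\le d_b\tr(E^*E)\le\frac{d_b}{d_a}\,\tr(\tilde\psi^*\tilde\psi)\,\tr(\tilde\varphi^*\tilde\varphi).
\]
Bending preserves the two traces, so they are bounded. Also $d_b\le d_Xd_a$, because $\tilde\varphi\ne0$. Now \eqref{eq:neutral} applies.
\end{proof}

\begin{proposition}\label{prop:bound}
For all large $k$ and all $\mu\in P_k^+$, we have $|d_\mu T_k(\mu)|\le Cd_\mu^{-\sigma}$.
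\end{proposition}

\begin{proof}
The strands in a band form an object $\mu\otimes U\otimes\bar\mu$, with $U$ a fixed word. Choose isometries $w_s:\mu\to\mu\otimes U$ with orthogonal ranges that span $\Hom(\mu,\mu\otimes U)$. There are at most $d_U\le\dim U$ of them. The projection on the band equals
\[
 \frac1{d_\mu}\sum_s(w_s\otimes1)\,\mathrm{coev}_\mu\,\mathrm{coev}_\mu^*\,(w_s^*\otimes1).
\]
Substitute this on all $2g$ bands. Then $T_k(\mu)$ is $d_\mu^{-2g}$ times a sum of boundedly many diagrams in which every band is cut.

Retract the stubs into the disc. In each diagram the $\mu$-strands now join into one loop along the boundary of the disc. The loop passes through $4g$ vertices of norm one and through the $n$ blocks. The blocks have bounded norm, and $n_{\rm reg}$ of them have norm $O(1/d_\mu)$ by Lemma~\ref{lem:regular}. Everything inside the loop is a fixed diagram that does not involve $\mu$, so it has bounded norm by Lemma~\ref{lem:lift}.

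Bending legs that carry fixed words changes norms by bounded factors, and braidings are unitary. Cutting the loop open therefore gives an endomorphism of $\mu$ of norm $O(d_\mu^{-n_{\rm reg}})$. Closing it multiplies by $d_\mu$. Hence $|T_k(\mu)|\le Cd_\mu^{1-2g-n_{\rm reg}}$.
\end{proof}

\subsection{No escape of mass}\label{sub:tail}

Quantum dimensions stay bounded near each central vertex of the alcove. We show that these vertices carry the whole sum \eqref{eq:sum}. Let $E_{k,M}$ be the set of weights $o_\zeta\otimes\mu$ with $\zeta\in Z(G)$ and $|\mu|\le M$. For fixed $M$ and large $k$, distinct pairs $(\zeta,\mu)$ give distinct weights.

\begin{lemma}\label{lem:tail}
Under \eqref{eq:hyp}, the series $\sum_\mu(\dim V_\mu)^{-\sigma}$ converges, and
\[
 \lim_{M\to\infty}\limsup_{k\to\infty}\sum_{\mu\in P_k^+\setminus E_{k,M}}d_\mu^{-\sigma}=0 .
\]
\end{lemma}

\begin{proof}
Keeping only the simple roots in Weyl's dimension formula gives $\dim V_\mu\ge\prod_{i\ge1}(\mu^i+1)$. This suffices for $\sigma\ge2$. If $\ell\ge2$, the highest coroot is not simple, and its factor is at least $c\max_{i\geq1}(\mu^i+1)$. Then $\dim V_\mu\ge c\prod_{i\ge1}(\mu^i+1)^{1+1/\ell}$, which suffices for $\sigma=1$.

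Put $z=z_\mu$. By (F1),
\begin{equation}\label{eq:dlower}
 d_\mu\ge c\prod_{\alpha>0}r\min\{(\alpha,z),\,1-(\alpha,z)\},
\end{equation}
and each factor is at least $1/3$. Write $\theta=\sum_im_i\alpha_i$ and $m_0=1$. The barycentric coordinates of $z$ are $y_0=1-(\theta,z)$ and $y_i=m_i(\alpha_i,z)$, and $ry_i$ is comparable to $\mu^i+1$. Choose $j$ with $y_j$ maximal, so that $y_j\ge1/(\ell+1)$.

If $j=0$, then $1-(\alpha,z)\ge y_0\geq1/(\ell+1)$ for every $\alpha>0$. So \eqref{eq:dlower} gives $d_\mu\ge c\dim V_\mu$, and these weights contribute at most $C\sum_{|\mu|>M}(\dim V_\mu)^{-\sigma}$.

If $m_j=1$, the $j$th vertex is central. By (F4), tensoring with some $o_\zeta$ reduces this case to the previous one. It preserves both $d_\mu$ and $E_{k,M}$.

Suppose that $m_j\ge2$. Then $\ell\ge2$, so $\theta$ is not simple. The number $(\alpha_j,z)=y_j/m_j$ is bounded away from $0$ and $1$, so the factor of $\alpha_j$ in \eqref{eq:dlower} is at least $cr$. For $i\ne j$ we have $y_i\le\frac12$. The factor of $\alpha_i$, or of $\theta$ when $i=0$, is then at least $c(\mu^i+1)$. Thus
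\[
 d_\mu\ge cr\prod_{i\ne j}(\mu^i+1).
\]
The labels with $i\neq j$ determine $\mu$. These weights contribute $O\bigl((\log r)^\ell/r\bigr)$ for every $\sigma\ge1$.
\end{proof}

\subsection{A common Hilbert space and the mapping class group}\label{sub:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Split the sum \eqref{eq:sum} into $E_{k,M}$ and its complement. By Proposition~\ref{prop:surgery}, the first part contributes $\sum_{|\mu|\le M}d_\mu T_k(\mu)$. Proposition~\ref{prop:bound} and Lemma~\ref{lem:tail} control the second. Letting $k\to\infty$ and then $M\to\infty$ gives
\[
 \langle J_kN',J_kN\rangle\longrightarrow\sum_\mu\dim V_\mu\,T(\mu).
\]
The series converges absolutely, since $|T(\mu)|\le C(\dim V_\mu)^{-\sigma-1}$. The heat kernel is $\mathsf p_t=\sum_\mu e^{-tc_\mu}\dim V_\mu\,\chi_\mu$, with $c_\mu\geq0$ the Casimir eigenvalue. So the same series equals
\begin{equation}\label{eq:heat}
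 \lim_{t\downarrow0}\int_\Omega\langle\Psi_{N'},\Psi_N\rangle\,\mathsf p_t(\Phi)\,dA\,dB\,du .
\end{equation}

By the Peter--Weyl theorem, the $\Psi_N$ span all polynomial maps $\Omega\to\bigotimes_iR_i$ with the required symmetry under $G\times\prod_iK_i$. It is enough to use networks with one coupon, one edge along each band and one edge to each marked point.

Apply this to the neutral lines $(b_i,b_i)$, whose charges $U_\beta\otimes U_\beta^*$ contain the trivial representation. Every invariant polynomial on $\Omega$ is then a combination of functions $\langle\Psi_{N'},\Psi_N\rangle$. The measures in \eqref{eq:m} are positive and invariant. By \eqref{eq:heat} and averaging, they converge on every polynomial, including the constant $1$. Hence they converge weakly to a finite measure $m$. It is supported on $\Phi^{-1}(1)$, because $\mathsf p_t\to0$ uniformly away from the identity.

Equation \eqref{eq:heat} now gives \eqref{eq:gram} for the original lines. The span of the $\Psi_N$ is uniformly dense in the continuous maps with the required symmetry, by the Stone--Weierstrass theorem and averaging. It is therefore dense in $\cH_0$. Equations \eqref{eq:equiv} and \eqref{eq:gram} show that $\rho_0(\gamma)$ preserves inner products on this span. Thus $\rho_0$ extends to a unitary representation.

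(ii) Choose combinations $N_1,N_2,\dots$ of networks whose states $\Psi_{N_j}$ form an orthonormal basis of $\cH_0$. By \eqref{eq:gram}, we can let $q_k$ increase to $\dim\cH_0$ so slowly that $J_kN_1,\dots,J_kN_{q_k}$ are defined and linearly independent. The Gram--Schmidt process turns them into orthonormal vectors $f_{k,j}$, with $\|f_{k,j}-J_kN_j\|\to0$ for each $j$. Set $I_kf_{k,j}=\Psi_{N_j}$. On the orthogonal complement, extend $I_k$ isometrically if $\dim\cH_0=\infty$, and by zero otherwise.

For any $N$, equation \eqref{eq:gram} gives $\langle\Psi_{N_j},I_kJ_kN\rangle\to\langle\Psi_{N_j},\Psi_N\rangle$ and $\limsup\|I_kJ_kN\|\le\|\Psi_N\|$. These two facts imply $I_kJ_kN\to\Psi_N$, so the family is admissible.

Now let $(I_k)$ be any admissible family. Then
\[
 \|I_k^*\Psi_N-J_kN\|^2\le\|\Psi_N\|^2+\|J_kN\|^2-2\operatorname{Re}\langle\Psi_N,I_kJ_kN\rangle\longrightarrow0 .
\]
Together with \eqref{eq:equiv}, this gives
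\[
 I_k\rho_k(\gamma)I_k^*\Psi_N=I_kJ_k(\gamma N)+o(1)\longrightarrow\rho_0(\gamma)\Psi_N .
\]
The operators are contractions, so the convergence extends to all of $\cH_0$. The case $\gamma=1$ shows that $I_kI_k^*\to1$ strongly. Replacing $\gamma$ by $\gamma^{-1}$ gives the adjoints.

(iii) Cutting $\Sigma$ along the curve diagonalizes $\mathsf W_k$. By (F2) its eigenvalues are values of $\chi_\lambda$, so $\|\mathsf W_k\|\le\dim V_\lambda$. The state $\mathsf W_kO_k(N)$ is obtained by laying the loop over $N$. Regard each new crossing as a coupon. By Lemma~\ref{lem:lift}, it differs by $o(1)$ from the lift of a flip.

Let $\widehat N$ be the network with flips at these coupons. The map $J_k$ is multilinear in the coupons, which range over fixed finite-dimensional spaces, and it is bounded on each fixed network by (i). Hence $\|\mathsf W_kJ_kN-J_k\widehat N\|\to0$. Since $\Psi_{\widehat N}$ is $\Psi_N$ times $\chi_\lambda$ of the holonomy, the argument of (ii) applies. The adjoint of $\mathsf W_k$ is the loop of the dual colour.
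\end{proof}

\section{The torus: growing transformations and singular states}\label{sec:torus}

The empty torus has $\sigma=0$, so it needs a separate argument. Here the comparison can be made exactly covariant at every level.

We recall the setting of~\cite[Section~3 and Appendix~A]{GJTW}. The space $\cH_k$ has the orthonormal basis $\delta_{a,b}=|a\rangle\langle b|$, and $\cH_0=L^2(Y\times P)$. Fix a half-open fundamental parallelotope $F_P$ for $P$ with $0$ in its interior. The isometry $I_k$ sends $\delta_{a,b}$ to the normalized indicator function of the cell $Y\cap(x_{a,b}+r^{-1}F_P)$ in the fibre of charge $a-b$. A full cell has volume $v_k=r^{-\ell}|F_P|$. The projection $\mathsf P_k=I_kI_k^*$ averages over cells, and $\rho_k^\#$ is defined as in Theorem~\ref{thm:main}.

For $f\in C^\infty(T\times T)^W$, write
\[
 f(t_x,t_y)=\sum_{\lambda,\nu\in P}\hat f(\lambda,\nu)e^{2\pi i((\lambda,x)+(\nu,y))},\qquad
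 f^\flat(x,\nu)=\sum_{\lambda\in P}\hat f(\lambda,\nu)e^{2\pi i(\lambda,x)} .
\]
The map $f\mapsto f^\flat|_{Y\times P}$ extends to a multiple of a unitary from $L^2(T\times T)^W$ onto $\cH_0$. Under it, $\rho_0(\gamma)$ applies the matrix $\gamma$ to the frequency $(\lambda,\nu)$, regarded as a column. We write $\|\gamma\|$ for the largest absolute value of an entry of $\gamma$.

The chiral space is the subspace of $\ell^2(P/rQ^\vee)$ spanned by the vectors $|a\rangle=|W|^{-1/2}\sum_w\epsilon(w)\delta_{w(a+\rho)}$. Define the Weyl quantization
\[
 \mathsf U(\lambda,\nu)\delta_q=e^{2\pi i(\lambda,q+\nu/2)/r}\delta_{q+\nu},\qquad
 \Op_kf=\sum_{\lambda,\nu}\hat f(\lambda,\nu)\,\mathsf U(\lambda,\nu).
\]
The operator $\Op_kf$ commutes with $W$, so it restricts to an element of $\cH_k$.

\begin{theorem}[Sharp genus-one convergence]\label{thm:torus}
\begin{itemize}
\item[(i)] For $f\in C^\infty(T\times T)^W$ there is a constant $C_f$ such that, for all $k$ and all $\gamma\in SL(2,\mathbb Z)$,
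\[
 \|\rho_k^\#(\gamma)f^\flat-\rho_0(\gamma)f^\flat\|\le C_f\,(\|\gamma\|/k)^{1/2}.
\]
\item[(ii)] For a sequence $\gamma_k$, the difference $\rho_k^\#(\gamma_k)-\rho_0(\gamma_k)$ tends to zero strongly if and only if $\|\gamma_k\|=o(k)$. In that case it tends to zero strongly-$*$.
\item[(iii)] For every scaling sequence, regular or singular, every fixed $\gamma$ and every $f\in C^\infty(T\times T)^W$,
\[
 \langle\rho_k(\gamma)\delta_{a_k,b_k},\Op_kf\rangle\longrightarrow
 \int_K\bigl(\rho_0(\gamma)^{-1}f\bigr)(t_x,h)\,\overline{\chi_R(h)}\,dh .
\]
Here a $W_K$-invariant function on $T$ is regarded as a class function on $K$.
\end{itemize}
\end{theorem}

Part (ii) contains the convergence theorem of~\cite{GJTW} as the case of constant $\gamma_k$. The limit in (iii) is the character of the line $\sZ$, viewed as a distribution on commuting holonomies and transported by $\gamma$. For example, the vacuum converges to $f\mapsto\int_Gf(1,h)\,dh$, which is not a vector of $\cH_0$.

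The first identity below is the exact covariance of quantized linear torus maps~\cite{HB}; see~\cite{GU} for Weyl quantization in the $SU(2)$ theory. The second shows that $\Op_kf$ is the sampled wave function of~\cite{GJTW}, corrected by its mirror images in the walls.

\begin{lemma}\label{lem:images}
We have $\rho_k(\gamma)\Op_kf=\Op_k\rho_0(\gamma)f$, and
\begin{equation}\label{eq:images}
 \langle a|\Op_kf|b\rangle=\sum_{w\in W_{\rm aff}}\epsilon(w)\,
 f^\flat\Bigl(\frac{wz_a+z_b}2,\ r(wz_a-z_b)\Bigr).
\end{equation}
The term $w=1$ is $f^\flat(x_{a,b},a-b)$.
\end{lemma}

\begin{proof}
By the Kac--Peterson formula~\cite{Kac}, the chiral generators are, up to phases, the restrictions of
\[
 \tilde S\delta_q=|P/rQ^\vee|^{-1/2}\sum_{q'}e^{-2\pi i(q,q')/r}\delta_{q'},\qquad
 \tilde T\delta_q=e^{\pi i(q,q)/r}\delta_q .
\]
Direct substitution gives $\tilde S\mathsf U(\lambda,\nu)\tilde S^{-1}=\mathsf U(-\nu,\lambda)$ and $\tilde T\mathsf U(\lambda,\nu)\tilde T^{-1}=\mathsf U(\lambda+\nu,\nu)$. This proves covariance.

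By Weyl invariance, $\langle a|\Op_kf|b\rangle=\sum_{w\in W}\epsilon(w)\langle\delta_{w(a+\rho)},(\Op_kf)\delta_{b+\rho}\rangle$. The frequency $(\lambda,\nu)$ contributes when $z_b+\nu/r=wz_a$ for some $w\in W_{\rm aff}$. Its phase is then $e^{2\pi i(\lambda,z_b+\nu/2r)}$. Summing over frequencies gives \eqref{eq:images}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
(i) Let $f_{\lambda,\nu}$ be the sum over $w'\in W$ of the Fourier modes $(w'\lambda,w'\nu)$, and put $M=1+|\lambda|+|\nu|$. We claim that
\begin{equation}\label{eq:mode}
 \|I_k\sqrt{v_k}\Op_kf_{\lambda,\nu}-f_{\lambda,\nu}^\flat\|\le C(M/r)^{1/2},
\end{equation}
with $C$ depending only on $G$ and $F_P$. We use repeatedly that, for $s\ge1$, the points of $Y$ within $s/r$ of $\partial Y$ have volume $O(s/r)$. They include $O(sr^{\ell-1})$ points of any translate of $r^{-1}P$.

Consider first the terms $w\ne1$ in \eqref{eq:images}. For given $w'$ and $b$, at most one pair $(a,w)$ satisfies $wz_a=z_b+w'\nu/r$. If $w\ne1$, this point is outside $Y$, so $z_b$ is within $M/r$ of $\partial Y$. These terms therefore form a sum of $|W|$ matrices, each with $O(Mr^{\ell-1})$ nonzero entries of modulus one. After multiplication by $\sqrt{v_k}$, their norm is $O((M/r)^{1/2})$.

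The term $w=1$ samples $e^{2\pi i(w'\lambda,x)}$ in the fibre $w'\nu$, for each $w'$. The sampling points are those $x\in r^{-1}(P+w'\nu/2)$ with $x\pm w'\nu/2r\in Y$. Outside a boundary strip of width $CM/r$, the alcove is tiled by full cells. On each of them the pointwise error is at most $\min\{2,CM/r\}$. The remaining region has volume $O(M/r)$. The remaining samples have total squared norm $O(M/r)$, and $I_k$ is an isometry. This proves \eqref{eq:mode}.

By Lemma~\ref{lem:images}, $\rho_k^\#(\gamma)I_k\Op_kf=I_k\Op_k\rho_0(\gamma)f$. Apply \eqref{eq:mode} to $f_{\lambda,\nu}$ and to $\rho_0(\gamma)f_{\lambda,\nu}$. The value of $M$ for the latter is at most $2\|\gamma\|M$. Since $\rho_k^\#(\gamma)$ is unitary, we obtain (i) for $f_{\lambda,\nu}$ with constant $CM^{1/2}$. Summing over frequencies gives (i) with
\[
 C_f=C\sum_{\lambda,\nu}|\hat f(\lambda,\nu)|\,(1+|\lambda|+|\nu|)^{1/2}.
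\]

(ii) Sufficiency follows from (i) and density. The adjoints are covered because $\|\gamma^{-1}\|=\|\gamma\|$.

Conversely, suppose that $\|\gamma_k\|\ge\varepsilon r$ along a subsequence. We may assume that the largest entry is always in the same position. For an integer $s\ge1$, take $f=f_{s\rho,0}$ if that position is in the first column, and $f=f_{0,s\rho}$ otherwise. The norm $c_0=\|f^\flat\|>0$ does not depend on $s$. We have $\rho_0(\gamma_k)f=f_{\lambda_k,\nu_k}$, and along the subsequence either $|\nu_k|\ge\varepsilon s|\rho|r$ or $|\lambda_k|\ge\varepsilon s|\rho|r$.

In the first case, $\mathsf P_k$ annihilates this state once $s$ is large, since $|a-b|\le r\operatorname{diam}Y$. In the second case, the average of each mode over a full cell has modulus at most
\[
 \sup_{|\xi|\ge\varepsilon s|\rho|}\ \Bigl|\frac1{|F_P|}\int_{F_P}e^{2\pi i(\xi,y)}dy\Bigr| .
\]
This tends to zero as $s\to\infty$, by the Riemann--Lebesgue lemma. The truncated cells in each fibre have total volume $O(1/r)$. In either case we can fix $s$ so that $\limsup_k\|\mathsf P_k\rho_0(\gamma_k)f^\flat\|\le c_0/2$.

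On the other hand, $(1-\mathsf P_k)\rho_k^\#(\gamma_k)f^\flat=(1-\mathsf P_k)f^\flat$, which tends to zero by \eqref{eq:mode}. Hence $\|\rho_k^\#(\gamma_k)f^\flat-\rho_0(\gamma_k)f^\flat\|\ge c_0/2-o(1)$ along the subsequence.

(iii) By covariance we may take $\gamma=1$. Since $|\langle a|\Op_kf|b\rangle|\le\sum|\hat f|$, we may also assume that $f$ is a trigonometric polynomial. Then only those $w$ contribute to \eqref{eq:images} for which $r(wz_a-z_b)$ is bounded.

By Step~1 of the proof of Theorem~\ref{thm:lines}, for large $k$ these $w$ lie in the group generated by the reflections in the walls $i\in\Pi$. Identify that group with $W_K$ as in Step~1. Then $r(wz_a-z_b)=w(\beta+\eta+\rho_K)-\beta-\rho_K$, and $(wz_a+z_b)/2\to x$. Writing $e^\nu(t_y)=e^{2\pi i(\nu,y)}$, the limit is
\[
 \int_Tf(t_x,t)\sum_{w\in W_K}\epsilon(w)\,e^{\beta+\rho_K-w(\beta+\eta+\rho_K)}(t)\,dt .
\]
The function $f(t_x,\cdot)$ is $W_K$-invariant. Average the integrand over $W_K$. Weyl's character and integration formulas then turn the integral into $\int_Kf(t_x,h)\overline{\chi_R(h)}\,dh$.
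\end{proof}

\section{Discussion and outlook}\label{sec:discussion}

The large-level limit reaches every simple line of $BF$ theory. Near a wall, the charge depends on how the wall is approached. Bounded Dynkin labels give finite-dimensional charges of the enhanced centralizer, while labels that diverge more slowly than $k$ give induced ones.

Theorem~\ref{thm:main}(iii) also gives information about sewing. The Wilson loops along a fixed curve commute, and their joint spectrum is the flux in that channel. Their strong-$*$ convergence implies strong convergence of the projection onto any flux window whose boundary has $m$-measure zero. Amplitudes between such windows in different channels therefore converge. On a sphere with four regular lines, this is a smeared limit of the change of channel. We do not obtain asymptotics of individual $6j$-symbols with large labels.

Some cases are not covered. Apart from the empty torus, we have not treated surfaces of genus zero or one that fail \eqref{eq:hyp}. Some restriction is needed with our normalization. On a sphere with only trivial fluxes, for instance, $\Phi$ is identically $1$ and \eqref{eq:m} diverges. Theorems~\ref{thm:lines} and~\ref{thm:main} also carry no rate, because their proofs use compactness.

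Finally, we make no claim about closed three-manifolds. Their amplitudes pair two distributional states, or take the trace of a mapping class. Neither operation is continuous in the topologies used here.

\appendix
\section{The classical limit of the level-$k$ category}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
By (F3), the fusion rules among any fixed finite set of weights are those of $G$ at large $k$. Choose orthonormal bases of the spaces $\Hom(\nu,\lambda\otimes\mu)$, with the canonical choice when $\lambda$ or $\mu$ is trivial. The associator and the braiding are then given by unitary matrices whose sizes do not depend on $k$. Fill in the matrices not yet defined at level $k$ by identities. We obtain a sequence in a countable product of unitary groups, on which a compact group acts by changes of bases.

Consider a limit point. Each pentagon and hexagon equation has finitely many terms, so it holds in the limit. The limit point thus defines a braided $C^*$-tensor category with the fusion rules of $G$. It is rigid, because the associator entry that expresses the zigzag identity for $\lambda$ has modulus $1/d_\lambda\to1/\dim V_\lambda$. Since $\vartheta_\lambda\to1$, its twist is trivial and its braiding is symmetric.

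The Doplicher--Roberts theorem~\cite{DR} says that a rigid symmetric $C^*$-tensor category with simple unit and trivial twist is unitarily equivalent, as a symmetric tensor category, to $\operatorname{Rep}G'$ for a compact group $G'$. Our category is finitely generated, so $G'$ is a Lie group. It is connected, because $V_{s\lambda}\subset V_\lambda^{\otimes s}$ shows that no nontrivial object generates a finite fusion subring.

Every isomorphism between the representation semirings of two compact connected Lie groups is induced by an isomorphism of the groups; see~\cite{McM} or, after complexification, \cite[Theorem~1.2]{KLV}. So we may take $G'=G$, with the given labelling of simple objects. Every limit point therefore differs from the Clebsch--Gordan data of $G$ by a unitary change of bases. As in Step~4 of the proof of Theorem~\ref{thm:lines}, we can choose the bases so that the whole sequence converges to those data.

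For a word $X$, left-associated trees now identify $\Hom_G(V_\nu,X)$ unitarily with $\Hom_{\cC_k}(\nu,X)$. This defines $f^{(k)}$, and preserves composition and adjoints exactly. In tree bases, tensor products and braidings of fixed words are fixed polynomials in the convergent matrix entries and their conjugates, so they converge. For duals, take the lift of the classical coevaluation, rescaled to norm $\sqrt{d_\lambda}$. The evaluation is then determined by the zigzag identity, and converges as well.
\end{proof}

\begin{thebibliography}{99}
\bibitem{GJTW} S.~Guan, Q.~Jia, J.~Tian and Y.-N.~Wang, \emph{Large-level limit of doubled Chern-Simons theory Part I: regular sector, boundaries and interfaces}, arXiv:2610.26735.
\bibitem{MN} J.~March\'e and M.~Narimannejad, \emph{Some asymptotics of topological quantum field theory via skein theory}, Duke Math.\ J.\ \textbf{141} (2008), arXiv:math/0604533.
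\bibitem{And} J.~E.~Andersen, \emph{Asymptotics of the Hilbert--Schmidt norm of curve operators in TQFT}, arXiv:math/0605291.
\bibitem{MP} J.~March\'e and T.~Paul, \emph{Toeplitz operators in TQFT via skein theory}, arXiv:1108.0629.
\bibitem{Det} R.~Detcherry, \emph{Asymptotic formulas for curve operators in TQFT}, arXiv:1206.0887.
\bibitem{DGS} R.~Detcherry, P.~Godfard and R.~Santharoubane, \emph{On the density and surjectivity of $SO(3)$-Witten--Reshetikhin--Turaev quantum representations}, arXiv:2607.09633.
\bibitem{BFK} D.~Bullock, C.~Frohman and J.~Kania-Bartoszy\'nska, \emph{The Yang--Mills measure in the Kauffman bracket skein module}, arXiv:math/0005218.
\bibitem{Wit} E.~Witten, \emph{On quantum gauge theories in two dimensions}, Commun.\ Math.\ Phys.\ \textbf{141} (1991) 153.
\bibitem{BK} B.~Bakalov and A.~Kirillov, Jr., \emph{Lectures on Tensor Categories and Modular Functors}, AMS (2001).
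\bibitem{Wen} H.~Wenzl, \emph{$C^*$ tensor categories from quantum groups}, J.\ Amer.\ Math.\ Soc.\ \textbf{11} (1998) 261.
\bibitem{Kac} V.~G.~Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press (1990).
\bibitem{Wal} M.~A.~Walton, \emph{Fusion rules in Wess--Zumino--Witten models}, Nucl.\ Phys.\ B \textbf{340} (1990) 777.
\bibitem{Fuc} J.~Fuchs, \emph{Simple WZW currents}, Commun.\ Math.\ Phys.\ \textbf{136} (1991) 345.
\bibitem{KM} T.~H.~Koornwinder and N.~M.~Muller, \emph{The quantum double of a (locally) compact group}, J.\ Lie Theory \textbf{7} (1997) 101.
\bibitem{Tur} V.~G.~Turaev, \emph{Quantum Invariants of Knots and 3-Manifolds}, de Gruyter (1994).
\bibitem{Liu} K.~Liu, \emph{Heat kernel and moduli space}, Math.\ Res.\ Lett.\ \textbf{3} (1996) 743.
\bibitem{GS} R.~E.~Gompf and A.~I.~Stipsicz, \emph{4-Manifolds and Kirby Calculus}, AMS (1999).
\bibitem{HB} J.~H.~Hannay and M.~V.~Berry, \emph{Quantization of linear maps on a torus: Fresnel diffraction by a periodic grating}, Physica D \textbf{1} (1980) 267.
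\bibitem{GU} R.~Gelca and A.~Uribe, \emph{The Weyl quantization and the quantum group quantization of the moduli space of flat $SU(2)$-connections on the torus are the same}, arXiv:math-ph/0201059.
\bibitem{DR} S.~Doplicher and J.~E.~Roberts, \emph{A new duality theory for compact groups}, Invent.\ Math.\ \textbf{98} (1989) 157.
\bibitem{McM} J.~R.~McMullen, \emph{On the dual object of a compact connected group}, Math.\ Z.\ \textbf{185} (1984) 539.
\bibitem{KLV} D.~Kazhdan, M.~Larsen and Y.~Varshavsky, \emph{The Tannakian formalism and the Langlands conjectures}, arXiv:1006.3864.
\end{thebibliography}

\end{document}
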